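# When is homotopy a Borel relation? The Borsuk–Eilenberg problem beyond the Borel hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputi and Lupini showed that homotopy of maps from generalized solenoid complements in $S^3$ to $S^2$ is a Borel relation, of arbitrarily high rank as the solenoid varies. We construct one open set $V\subseteq\mathbb R^4$ such that all these problems reduce to homotopy of maps $V\to S^2$, which is complete analytic. We then determine all finite polyhedra $P$ for which homotopy of maps into $P$ is always Borel. For simply connected $P$ we do the same for polyhedral domains. In particular, homotopy of maps into $S^n$ is Borel for all locally compact Polish domains exactly when $n=1,3,7$, and for all manifolds exactly when $n$ is odd.

## 1. Introduction

A *polyhedron* is the realization of a countable locally finite simplicial complex. For a locally compact Polish space $X$ and a polyhedron $P$, the space $C(X,P)$ is Polish in the compact-open topology. Homotopy is an analytic equivalence relation on it, which we denote by $E(X,P)$. We call $E(X,P)$ *complete analytic* if it is so as a subset of $C(X,P)^2$. It is then not Borel.

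### Previous results

* Bergfalk, Lupini and Panagiotopoulos proved that $E(X,P)$ is always idealistic, and that it is Borel when $P$ is an H-group [BLP, Theorems 4.15, 7.13]. They also showed that the Borsuk–Eilenberg problem $E(S^3\setminus\Sigma_p,S^2)$, for the $p$-adic solenoid $\Sigma_p$, is essentially hyperfinite and not smooth.
* Meadows [Me] definably identified $[X,P]$ with a cohomology group when the higher obstruction groups vanish. He obtained Borel relations $E(X,S^n)$, $n\ge3$, of arbitrarily high potential complexity.
* Caputi and Lupini [CL, §8.4, Theorem 8.1, Corollary 8.2] applied their Universal Coefficient Theorem to solenoids $\Sigma_A$, for $A$ a countable torsion-free abelian group. They showed that $E(S^3\setminus\Sigma_A,S^2)$ is Borel bireducible with the coset relation presenting $\operatorname{Ext}(A,\mathbb Z)$, and that these relations have arbitrarily high potential Borel complexity.

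All the relations classified in these works are Borel. To my knowledge, it was not known whether $E(X,P)$ is always Borel, that is, whether $[X,P]$ is always a definable set in the sense of [BLP].

### New results

The first result strengthens the classification theorem of [CL].

**Theorem A.** *There is an open set $V\subseteq\mathbb R^4$, the complement of a locally finite family of disjoint planes and circles, such that:*

1. *$E(V,S^2)$ is complete analytic;*
2. *$\operatorname{Ext}(A,\mathbb Z)$ reduces continuously to $E(V,S^2)$ for every countable abelian group $A$.*

Thus $E(V,S^2)$ lies strictly above every $E(S^3\setminus\Sigma_A,S^2)$ in Borel reducibility. Moreover, $[V,S^2]$ has no Borel-definable injection into any group with a Polish cover, so no cohomological classification of the kind in [CL] exists for it. The dimension $4$ is optimal (§6).

A connected space $P$ is a *T-space* [Ag] if the free loop fibration $LP\to P$ is fibre homotopy trivial. Connected polyhedral H-spaces are T-spaces.

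**Theorem B.** *Let $P$ be a connected finite polyhedron.*

1. *If $P$ is a T-space, then $E(X,P)$ is Borel for every locally compact Polish $X$.*
2. *Otherwise $E(X,P)$ is complete analytic for some finite-dimensional $X$. If $\pi_1(P)$ is nonabelian, $X$ can be a closed subset of the plane.*

Fix $p_0\in P$. The *Gottlieb group* $\mathcal G_m(P)$ [Go] is the image of $\pi_m(C(P,P),\mathrm{id})\to\pi_m(P)$ under evaluation at $p_0$. The group $\mathcal G_1(P)$ acts trivially on every $\pi_m(P)$.

**Theorem C.** *Let $P$ be a connected finite polyhedron with $\pi_m(P)$ finitely generated for all $m\ge2$.*

1. *If $\mathcal G_m(P)$ has finite index in $\pi_m(P)$ for all $m\ge2$, then $E(X,P)$ is Borel for every polyhedron $X$, and hence for every manifold.*
2. *Otherwise there is an open subset $X$ of a Euclidean space such that $E(X,P)$ is complete analytic and every $\operatorname{Ext}(A,\mathbb Z)$ reduces to it.*

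*For simply connected $P$ the finite generation is automatic, and case 1 holds if and only if $P$ is a rational H-space.*

**Corollary D.** *Let $n\ge1$.*

1. *If $n\in\{1,3,7\}$, then $E(X,S^n)$ is always Borel.*
2. *For every other odd $n$, it is Borel for all polyhedra $X$, but complete analytic for some locally compact Polish $X$ of dimension $2n-1$.*
3. *For even $n$, it is complete analytic for some polyhedron $X$ of dimension $2n-1$.*
4. *It is Borel whenever $\dim X\le 2n-2$.*

**Sources of ideas.** The description of homotopy by towers is classical [BK, IX.3], and derived towers are used in [CL, §5.3]. The space in §3.2 is modelled on the Arhangel'skii–Franklin space [AF]. Encoding integer equations in maps is familiar from undecidability results for finite extension problems [CKMVW], where Manin [Ma] also found a dividing line at rational H-spaces. The link between T-spaces and Gottlieb groups is due to Woo and Yoon [WY].

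We use standard rational homotopy theory and Serre's finiteness theorems freely. Paths are concatenated from left to right. Homotopy equivalences of domains or of targets induce continuous reductions between homotopy relations.

## 2. A criterion for Borelness

A *tower* $S$ is a sequence of countable sets with maps $p:S_{n+1}\to S_n$. Define decreasing subtowers by
$$S^0_n=S_n,\qquad S^{\alpha+1}_n=p(S^\alpha_{n+1}),\qquad S^\lambda_n=\bigcap_{\alpha<\lambda}S^\alpha_n\quad(\lambda\text{ limit}).$$
The *length* $|S|$ is the least $\alpha$ with $S^\alpha=S^{\alpha+1}$. It is a countable ordinal. Put $S^\infty=S^{|S|}$. Then $S_n^\infty$ is the image of $\varprojlim S$ in $S_n$. A map of towers $S\to S'$ sends $S^\alpha$ into $S'^\alpha$.

**Lemma 2.1.** *Let $G$ be a tower of groups.*

(a) *Suppose $G$ acts compatibly on a tower $S$, freely and transitively on each nonempty $S_n$. If $\alpha\ge|G|$, then $\varprojlim S\neq\emptyset$ if and only if $S^\alpha_n\ne\emptyset$ for all $n$.*

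(b) *If $G_n^\infty$ has finite index in $G_n^\alpha$ for all $n$, then $|G|\le\alpha+\omega$.*

(c) *If $c:G\to L$ is a levelwise surjective homomorphism of towers with finite kernels, then $c(G_n^\infty)=L_n^\infty$.*

*Proof.* (a) By induction on $\beta$, each $S_n^\beta$ is empty or a single $G_n^\beta$-orbit. Freeness is used at limit stages. Suppose all $S_n^\alpha$ are nonempty. Then $S_n^{\alpha+1}\subseteq S_n^\alpha$ are nonempty orbits of the same group, so they are equal. Hence $S^\alpha$ has surjective bonding maps and a nonempty limit. The converse is clear.

(b) For each $n$, the sequence $(G_n^{\alpha+k})_{k<\omega}$ is eventually constant. So for large $k$,
$$p(G_{n+1}^{\alpha+\omega})=p(G_{n+1}^{\alpha+k})=G_n^{\alpha+k+1}=G_n^{\alpha+\omega}.$$

(c) An inverse limit of nonempty finite sets is nonempty, so $\varprojlim G\to\varprojlim L$ is onto. ∎

Let $X\neq\emptyset$ be locally compact Polish and let $P$ be a polyhedron. Choose compact sets $\{x_0\}=K_0\subseteq K_1\subseteq\cdots$ such that every compact subset of $X$ lies in some $K_n$. The space $M_n=C(K_n,P)$ is a Polish ANR. It is therefore locally contractible and has the homotopy type of a countable CW complex [Mi].

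For $f,g\in C(X,P)$, let $S_n(f,g)$ be the countable set of classes, rel endpoints, of paths in $M_n$ from $f|K_n$ to $g|K_n$. Restriction makes $S(f,g)$ a tower. Put
$$G(f)=S(f,f),\qquad N_n(f)=\ker\big(G_n(f)\to G_0(f)\big).$$

**Lemma 2.2.** *$f\simeq g$ if and only if $\varprojlim S(f,g)\ne\emptyset$.*

*Proof.* A homotopy gives a thread. Conversely, let $(\sigma_n)$ be a thread and let $h_n$ represent $\sigma_n$. Any representative of $\sigma_{n+1}$ restricts on $K_n\times I$ to a map homotopic to $h_n$ rel $K_n\times\partial I$. Apply Borsuk's homotopy extension theorem to the closed set $K_n\times I\cup K_{n+1}\times\partial I$. It gives a representative $h_{n+1}$ of $\sigma_{n+1}$ extending $h_n$. The union of the $h_n$ is continuous by local compactness. ∎

For a space $M$, let $\Pi(M)$ be its fundamental groupoid. If $M$ is a Polish ANR, the endpoint map $\Pi(M)\to M\times M$ is a covering with countable, possibly empty, fibres.

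**Proposition 2.3.** *If $\sup_f|G(f)|<\omega_1$, or if $\sup_f|N(f)|<\omega_1$, then $E(X,P)$ is Borel.*

*Proof.* Pull back $\Pi(M_n)$ to a covering $q_n:\mathcal S_n\to C(X,P)^2$, with fibres $S_n(f,g)$. The spaces $\mathcal S_n$ are Polish, and the restrictions $\mathcal S_{n+1}\to\mathcal S_n$ are continuous and countable-to-one.

Let $\mathcal S_n^\alpha$ be the subset with fibres $S_n^\alpha(f,g)$. Countable-to-one Borel maps send Borel sets to Borel sets, by the Lusin–Novikov theorem [Ke, 18.10, 18.14]. By induction, $\mathcal S_n^\alpha$ is Borel for every $\alpha<\omega_1$.

If $\alpha$ bounds all $|G(f)|$, then Lemmas 2.1(a) and 2.2 give $E(X,P)=\bigcap_nq_n(\mathcal S_n^\alpha)$.

Suppose instead that $\alpha$ bounds all $|N(f)|$. The fibres of the restrictions $r_n:\mathcal S_n\to\mathcal S_0$ over a point $(f,g,\sigma)$ form a tower on which $N(f)$ acts as in Lemma 2.1(a). Its $\alpha$-th subtower consists of its intersections with the sets $\mathcal S_n^\alpha$. Hence
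$$E(X,P)=q_0\Big(\bigcap_nr_n(\mathcal S_n^\alpha)\Big).$$
In both cases the set is Borel, again by Lusin–Novikov. ∎

**Proof of Theorem B(1).** The set $G_n(f)$ consists of the vertical homotopy classes of lifts of $f|K_n$ to $LP$. A fibre homotopy trivialization identifies it with $[K_n,\Omega P]$, compatibly with restriction. Length depends only on the underlying tower of sets. So $|G(f)|$ is independent of $f$, and Proposition 2.3 applies. ∎

## 3. Complete analytic homotopy relations

### 3.1. Trees, and a building block

The ill-founded trees form a complete analytic subset of the space of nonempty trees $\tau\subseteq\mathbb N^{<\mathbb N}$ [Ke, 27.1]. Write $sk$ for the sequence $s$ followed by $k$. For a nonempty tree $\tau$ and for $b\in\mathbb N^{\mathbb N}$, put
$$C_\tau=\{s:\text{no }t\in\tau\text{ has }|t|=|s|\text{ and }t(i)\le s(i)\text{ for all }i<|s|\},$$
$$U_b=\{s:s(i)\ge b(i)\text{ for all }i<|s|\}.$$
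The map $\tau\mapsto C_\tau$ is continuous, and $\emptyset\notin C_\tau$. We use two facts, the second of which follows from König's lemma.

* **(T1)** If $b$ is an infinite branch of $\tau$, then $U_b\cap C_\tau=\emptyset$.
* **(T2)** If some $y\in\mathbb N^{\mathbb N}$ has no initial segment in $C_\tau$, then $\tau$ is ill-founded.

Let $K$ be a finite polyhedron. Let $\beta:(Y,y_0)\to(P,p_0)$ be a map from another finite polyhedron. Restriction to $K\times y_0$ is a fibration $C(K\times Y,P)\to C(K,P)$. Put
$$\Gamma=\pi_1(C(K,P),p_0),\qquad H=\operatorname{im}\big(\pi_1(C(K\times Y,P),\beta\circ\mathrm{pr}_Y)\to\Gamma\big),$$
where $p_0$ also denotes the constant map.

For each $\gamma\in\Gamma$, lift a loop representing $\gamma$ to a path $k_\gamma$ starting at $\beta\circ\mathrm{pr}_Y$. Call its endpoint $\beta_\gamma$. This map equals $p_0$ on $K\times y_0$. We take $k_1$ constant.

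**Lemma 3.1.** *Let $h$ be a loop in $C(K,P)$ of class $\xi\in\Gamma$.*

(a) *$h$ extends to a homotopy from $\beta_\gamma$ to $\beta_{\gamma'}$ if and only if $\gamma\xi\gamma'^{-1}\in H$.*

(b) *$h$ always extends to a self-homotopy of the constant map $K\times Y\to P$.*

*Proof.* (a) If $\bar h$ is an extension, then $k_\gamma\bar hk_{\gamma'}^{-1}$ is a loop over $\gamma\xi\gamma'^{-1}$. Conversely, let $w$ be a loop over this class. Then $k_\gamma^{-1}wk_{\gamma'}$ projects to a loop homotopic to $h$. Homotopy lifting deforms it, rel endpoints, to a path over $h$.

(b) Compose $h$ with the projection onto $K$. ∎

For $K=S^{m-1}$ with $m\ge2$, evaluation at the base point is split by the constant maps. This gives $\Gamma=\pi_m(P)\rtimes\pi_1(P)$, naturally in the pointed space $P$. Applying naturality to the evaluation $C(P,P)\to P$, we get
$$H=\mathcal G_m(P)\rtimes\mathcal G_1(P)\qquad\text{when }K=S^{m-1},\ Y=P,\ \beta=\mathrm{id}.\tag{1}$$

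### 3.2. An iterated comb

For $s\in\mathbb N^{<\mathbb N}$ let
$$h_s=\sum_{i<|s|}(s(i)+1),\qquad a_s=\sum_{j=1}^{|s|}3^{-h_{s|j}}.$$
The $a_s$ are distinct, and $a_{sk}\to a_s$ as $k\to\infty$. Define rays in the plane by
$$R_\emptyset=\{0\}\times[0,\infty),\qquad R_{sk}=\{a_{sk}\}\times[h_s,\infty).$$
Put $W=\bigcup_sR_s$ and $w_s=(a_s,h_s)\in R_s$.

Only finitely many $s$ have $h_s$ below a given bound. So the abscissas of the rays reaching below a given height form finitely many sequences $(a_{sk})_k$, together with their limits. This gives the following properties.

* **(W1)** $W$ is closed in $\mathbb R^2$, and $\{w_s\}_s$ is closed and discrete.
* **(W2)** Every neighbourhood of $w_s$ meets $R_{sk}$ for all large $k$.
* **(W3)** For each $k_0$, every point of $R_s$ has a neighbourhood meeting no rays other than $R_s$ and the $R_{sk}$ with $k\ge k_0$.

Attach a copy $Y_s=\{w_s\}\times Y$ of $Y$ at each $w_s$:
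$$W_Y=(W\times\{y_0\})\cup\bigcup_sY_s\subseteq\mathbb R^2\times Y.$$
This is a closed subset, so it is locally compact Polish.

**Proposition 3.2.** *If $H\ne\Gamma$, then $E(K\times W_Y,P)$ is complete analytic.*

*Proof.* Fix $\gamma\in\Gamma\setminus H$. Let $f_\tau$ equal $\beta_1$ on $K\times Y_s$ for $s\in C_\tau\cup\{\emptyset\}$, and equal $p_0$ elsewhere. Let $g_\tau$ agree with $f_\tau$, except that it equals $\beta_\gamma$ on $K\times Y_\emptyset$. By (W1), these maps are continuous and depend continuously on $\tau$. We show that $f_\tau\simeq g_\tau$ if and only if $\tau$ is ill-founded.

Suppose $f_\tau\simeq g_\tau$. On $K\times\{w\}$, for $w\in W$, the homotopy is a loop in $C(K,P)$. Its class in $\Gamma$ is a locally constant function of $w$, since $C(K,P)$ is an ANR. So the class has a constant value $\xi_s$ on $R_s$. By (W2), $\xi_{sk}=\xi_s$ for all large $k$. We can therefore choose $y\in\mathbb N^{\mathbb N}$ with $\xi_{y|n}=\xi_\emptyset$ for all $n$.

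By Lemma 3.1, $\xi_\emptyset\gamma^{-1}\in H$, so $\xi_\emptyset\notin H$. By the same lemma, $\xi_s\in H$ for $s\in C_\tau$. Thus $y$ has no initial segment in $C_\tau$, and (T2) applies.

Conversely, let $b$ be an infinite branch of $\tau$. For every $s$ and all large $k$, we have $sk\in U_b$ if and only if $s\in U_b$. By (W3), the set $W_b=\bigcup_{s\in U_b}R_s$ is clopen in $W$. Define a homotopy on $K\times W$ by using a fixed loop of class $\gamma$ over $W_b$ and the constant loop elsewhere.

This homotopy extends over $K\times Y_\emptyset$ by Lemma 3.1(a). For $s\in C_\tau$ it is stationary at $w_s$, by (T1), and we extend it by the stationary homotopy. It extends over the remaining $K\times Y_s$ by Lemma 3.1(b). The pieces form a locally finite closed cover, so we obtain $f_\tau\simeq g_\tau$. ∎

**The planar case of Theorem B(2).** Take $K$ a point, $Y=S^1$, and $\beta$ a noncentral element of $\pi_1(P)$. Then $\Gamma=\pi_1(P)$ and $H$ is the centralizer of $\beta$, so Proposition 3.2 applies.

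Comparing ternary digits shows that $a_t<a_s$ implies $a_s-a_t\ge\frac12 3^{-h_s}$. Consider the circles of diameter $3^{-h_s-1}$ with rightmost point $w_s$. They are pairwise disjoint, form a locally finite family, and meet $W$ only at the points $w_s$. So $W_{S^1}$ is homeomorphic to a closed subset of the plane.

### 3.3. Linear equations

Let $\Lambda$ be free abelian of countably infinite rank.

**Lemma 3.3.** *There are distinct $\ell_s\in\Lambda$, for $s\in\mathbb N^{<\mathbb N}$, with the following property. A nonempty tree $\tau$ is ill-founded if and only if some homomorphism $x:\Lambda\to\mathbb Z$ satisfies $x(\ell_\emptyset)=1$ and $x(\ell_s)=0$ for all $s\in C_\tau$.*

*Proof.* Label a basis of $\Lambda$ as $\{v_s,z_s:s\in\mathbb N^{<\mathbb N}\}$. Let $\rho_0,\rho_1,\dots$ be the primes, and let $e_k\in\{0,1\}$ be the parity of $k$. Define
$$\ell_\emptyset=z_\emptyset,\qquad \ell_{sk}=v_s-e_k\ell_s+\rho_kz_{sk}.$$
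The element $\ell_s$ involves $z_s$, and involves $z_t$ only when $t$ is an initial segment of $s$. So the $\ell_s$ are distinct.

Let $x$ be as in the statement, and suppose $x(\ell_{sk})=0$ for all $k$. The even $k$ show that infinitely many primes divide $x(v_s)$, so $x(v_s)=0$. The odd $k$ then show that $x(\ell_s)=0$. Thus every $s$ with $x(\ell_s)\neq0$ has a successor with the same property. Starting from $\emptyset$, we obtain a sequence as in (T2).

Conversely, let $b$ be an infinite branch. We define $x$ recursively so that $x(z_\emptyset)=1$ and $x(\ell_s)=0$ for $s\notin U_b$. This suffices by (T1). Suppose $x(\ell_s)$ has been determined.

If $s\notin U_b$, put $x(v_s)=x(z_{sk})=0$ for all $k$.

If $s\in U_b$, use the Chinese remainder theorem to choose $x(v_s)$ with
$$x(v_s)\equiv e_kx(\ell_s)\pmod{\rho_k}\qquad\text{for all }k<b(|s|).$$
For these $k$, choose $x(z_{sk})$ so that $x(\ell_{sk})=0$. For all other $k$ we have $sk\in U_b$, and we put $x(z_{sk})=0$. ∎

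Let $P$ be a connected finite polyhedron and let $m\ge2$. Put $B=\bigvee_{\mathbb N}S^{m-1}$ and identify $\Lambda=H_{m-1}(B)$. For each $\ell\in\Lambda$, choose a based map $\lambda_\ell:S^{m-1}\to B$ with homology class $\ell$.

Form $Z_m(P)$ from $B$ by attaching, for each $\ell\in\Lambda$, a copy of $S^{m-1}\times P$ along $\lambda_\ell:S^{m-1}\times p_0\to B$. This is a countable CW complex of dimension $m-1+\dim P$.

**Proposition 3.4.** *Suppose there is a surjective homomorphism $\chi:\pi_m(P)\to\mathbb Z$ vanishing on $\mathcal G_m(P)$. Let $X$ be a locally compact Polish space homotopy equivalent to $Z_m(P)$. Then $E(X,P)$ is complete analytic, and $\operatorname{Ext}(A,\mathbb Z)$ reduces continuously to it for every countable abelian $A$.*

*Proof.* Use §3.1 with $K=S^{m-1}$, $Y=P$ and $\beta=\mathrm{id}$. Choose $\gamma\in\pi_m(P)\le\Gamma$ with $\chi(\gamma)=1$. For nonempty $R\subseteq\Lambda$ and $c\in\mathbb Z^R$, define $f_{R,c}:Z_m(P)\to P$ as follows. It is $\beta_{c(\ell)\gamma}$ on the $\ell$-th copy of $S^{m-1}\times P$ for $\ell\in R$, and it is $p_0$ elsewhere. We claim that
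$$f_{R,c}\simeq f_{R,c'}\iff c'-c\text{ extends to a homomorphism }\Lambda\to\mathbb Z.\tag{2}$$

Classes of self-homotopies of the constant map $B\to P$ form the group
$$[\Sigma B,P]_*\rtimes\pi_1(P)=\operatorname{Hom}(\Lambda,\pi_m(P))\rtimes\pi_1(P).$$
By the Hurewicz theorem for $\Sigma B$, composition with $\lambda_\ell$ sends $(\xi,\sigma)$ to $(\xi(\ell),\sigma)\in\Gamma$.

A homotopy on $Z_m(P)$ consists of a homotopy on $B$ and an extension over each attached copy. By Lemma 3.1 and (1), the required extensions exist exactly when $\sigma\in\mathcal G_1(P)$ and
$$c(\ell)\gamma+\xi(\ell)-c'(\ell)\gamma\in\mathcal G_m(P)\qquad\text{for all }\ell\in R.$$
Here we used that $\mathcal G_1(P)$ acts trivially on $\pi_m(P)$. If this condition holds, then $\chi\circ\xi$ extends $c'-c$. Conversely, if $x$ extends $c'-c$, take $\xi(\ell)=x(\ell)\gamma$ and $\sigma=1$. This proves (2).

Let $e:X\to Z_m(P)$ be a homotopy equivalence. It sends each compact set into a finite subcomplex. So the restriction of $f_{R,c}\circ e$ to a given compact set depends on only finitely many coordinates of $(R,c)$. Hence $f_{R,c}\circ e$ depends continuously on $(R,c)$.

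Given $\tau$, take $R=\{\ell_s:s\in C_\tau\cup\{\emptyset\}\}$, $c=0$, and $c'$ the indicator function of $\ell_\emptyset$. By (2) and Lemma 3.3, this reduces ill-foundedness continuously to $E(X,P)$.

Given $A$, choose a surjection $\Lambda\to A$ with nonzero kernel, and let $R$ be a basis of the kernel. As a group with a Polish cover, $\operatorname{Ext}(A,\mathbb Z)$ is $\mathbb Z^R$ modulo the restrictions of homomorphisms $\Lambda\to\mathbb Z$ [CL, §2.6]. By (2), the map $c\mapsto f_{R,c}\circ e$ is the required reduction. ∎

### 3.4. Proof of Theorem A

For even $n$, the Whitehead square $[\iota_n,\iota_n]$ has infinite order. Elements of $\mathcal G_n(S^n)$ have zero Whitehead product with $\iota_n$, so $\mathcal G_n(S^n)=0$. By Proposition 3.4, it suffices to find $V\simeq Z_2(S^2)$.

Let $O=\mathbb R^2\setminus(\mathbb N\times\{0\})$ and $U=O\times\mathbb R$. Fix a homotopy equivalence $B=\bigvee_{\mathbb N}S^1\to U$, and enumerate $\Lambda$. By general position, the $k$-th loop $\lambda_\ell$ is freely homotopic in $U$ to a smoothly embedded circle $L_k\subseteq O\times(k,k+1)$. Choose a closed tubular neighbourhood $\nu_k\cong S^1\times D^2$ of $L_k$ in the same slab. Put $L=\bigcup_kL_k$ and
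$$V=(U\times\mathbb R)\setminus(L\times\{0\})\subseteq\mathbb R^4.$$

The set $V$ is the union of the open sets
$$V_+=(U\times\mathbb R)\setminus(L\times(-\infty,0]),\qquad V_-=(U\times\mathbb R)\setminus(L\times[0,\infty)).$$
These deformation retract vertically onto $U\times\{\pm1\}$, and their intersection is $(U\setminus L)\times\mathbb R$. So $V$ is homotopy equivalent to the homotopy pushout of $U\leftarrow U\setminus L\to U$ [Ha, 4G.2].

Replace $U\setminus L$ by its deformation retract $U\setminus\bigcup_k\operatorname{int}\nu_k$. The pushout becomes $U$ with a second copy of each $\nu_k$ attached along $\partial\nu_k$. The two copies of $\nu_k$ form $S^1\times S^2$, which meets $U$ in $S^1\times D^2$.

Contracting $D^2$ to its centre shows that $V$ is equivalent to $U$ with a copy of $S^1\times S^2$ attached along $S^1\times p_0=L_k$ for each $k$. This space is homotopy equivalent to $Z_2(S^2)$. ∎

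### 3.5. Proof of Theorem C(2)

Some $\pi_m(P)/\mathcal G_m(P)$ with $m\ge2$ is an infinite finitely generated abelian group. So Proposition 3.4 applies, and it remains to choose the domain.

A countable CW complex of finite dimension $d$ is homotopy equivalent to a polyhedron of dimension $d$. To see this, first make it a countable simplicial complex [Ha, 2C.5]. Then take the mapping telescope of an exhaustion of its $(d-1)$-skeleton by finite subcomplexes, and attach the $k$-th $d$-simplex at a level beyond $k$.

The resulting polyhedron embeds as a closed subpolyhedron of a Euclidean space. Take $X$ to be an open regular neighbourhood of it. ∎

## 4. Proof of Theorem C(1)

Throughout this section, $P$ satisfies the hypotheses of Theorem C(1). We compare all the towers $N(f)$ with a single tower of finitely generated abelian groups.

Let $D=\Pi(P)$, with initial and terminal point maps $\epsilon,\epsilon':D\to P$. Then $(\epsilon,\epsilon')$ is a covering of $P\times P$. The map $\epsilon$ is a fibre bundle whose fibre over $p_0$ is the universal cover $\tilde P$. Constant paths give a section $\Delta:P\to D$.

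**Lemma 4.1.** *There are a product $Q=S^{n_1}\times\dots\times S^{n_r}$, with $r\ge0$ and all $n_i\ge3$ odd, maps $\mu:P\times Q\to D$ and $\delta:D\to Q$, and an integer $d\ge1$ such that:*

(a) *$\epsilon\mu(p,q)=p$, $\ \mu(p,*)=\Delta(p)$, and $\delta\Delta(p)=*$.*

(b) *$(\delta\mu)^*u_i=d\,(1\times u_i)$ in $H^{n_i}(P\times Q,P\times *;\mathbb Q)$, where $u_i$ is pulled back from the generator for $S^{n_i}$.*

(c) *$\delta|\tilde P$ is a rational equivalence. The homotopy fibre of $(\epsilon,\delta):D\to P\times Q$ is connected and has finite homotopy groups.*

*Proof.* Let $M$ be the identity component of the monoid $C(P,P)$. By hypothesis, evaluation $\tilde M\to\tilde P$ is onto on rational homotopy groups. Since $\tilde M$ is an H-space, it is rationally a product of Eilenberg–Mac Lane spaces. A suitable factor therefore maps to $\tilde P_{\mathbb Q}$ by a weak equivalence.

Thus $H^*(\tilde P;\mathbb Q)$ is the free graded-commutative algebra on the dual of $\pi_*(\tilde P)\otimes\mathbb Q$. As $\tilde P$ is finite-dimensional, there are only finitely many generators, and they have odd degrees $n_1,\dots,n_r$.

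Choose based maps $j_i:S^{n_i}\to M$ whose evaluations form a basis of $\pi_*(\tilde P)\otimes\mathbb Q$. Put $j(q)=j_1(q_1)\circ\dots\circ j_r(q_r)$. Since $Q$ is simply connected, the map $(p,q)\mapsto(p,j(q)(p))$ has a lift $\mu:P\times Q\to D$ with $\mu(p,*)=\Delta(p)$.

This lift is a map of bundles over $P$ and a rational equivalence on fibres. Hence it induces an isomorphism
$$\mu^*:H^*(D,\Delta P;\mathbb Q)\to H^*(P\times Q,P\times *;\mathbb Q).$$
Let $z_i$ be the class with $\mu^*z_i=1\times u_i$.

The space $\tilde P$ is finite-dimensional and has finitely generated homotopy groups, so its total integral homology is finitely generated. The same holds for $D$, by induction over the simplices of $P$. The pair $(D,\Delta P)$ is polyhedral, and $\Delta$ is an isomorphism on $\pi_1$. Therefore $D/\Delta P$ is simply connected with finitely generated total homology. It is homotopy equivalent to a finite complex [Ha, 4C.1].

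A theorem of Serre [Se, Ch. V] states that if $n$ is odd and $z$ is an $n$-dimensional cohomology class of a finite complex, then a positive multiple of $z$ is induced by a map to $S^n$. So there are maps $\delta_i:(D,\Delta P)\to(S^{n_i},*)$ inducing $d_iz_i$, with $d_i\ge1$. After composing with self-maps of the spheres, all $d_i$ equal one integer $d$. Then $\delta=(\delta_i)_i$ satisfies (a) and (b).

By (b), the map $\delta\mu(p_0,\cdot):Q\to Q$ is a rational equivalence. Hence so is $\delta|\tilde P$. Its homotopy fibre is also the homotopy fibre of $(\epsilon,\delta)$. This fibre is simply connected, with finitely generated torsion homotopy groups. This proves (c). ∎

**Lemma 4.2.** *Let $\varphi:Y\to Y'$ be a map of path-connected spaces whose homotopy fibre $F$ is connected with finite homotopy groups. For a finite complex $K$ and any $u:K\to Y$, the map $\pi_1(C(K,Y),u)\to\pi_1(C(K,Y'),\varphi u)$ has finite kernel.*

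*Proof.* Make $\varphi$ a fibration. The kernel is a quotient of the fundamental group of the space of lifts of $\varphi u$. When a $k$-cell is added to $K$, restriction of lifts is a fibration whose nonempty fibres are equivalent to $\Omega^kF$. So this fundamental group is finite, by induction on the cells. ∎

**A uniform bound on the lengths.** Maps on a polyhedron are homotopic if and only if they are homotopic on each of its countably many components. So assume that $X$ is connected, and take the $K_n$ to be connected finite subcomplexes.

Put $J_n=\pi_1(C(K_n,Q),*)$. Define homomorphisms
$$c:J_n\to\bigoplus_iH^{n_i}(K_n\times I,K_n\times\partial I;\mathbb Q),\qquad c[a]=(a^*u_i)_i,$$
and let $L_n=c(J_n)$. The map $c$ factors through integral cohomology, so $L_n$ is finitely generated abelian. Its kernel is finite, by Lemma 4.2 for $Q\to\prod_iK(\mathbb Z,n_i)$ and because the integral cohomology has finite torsion. The towers $J$ and $L$ do not depend on any map $X\to P$.

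Fix $f\in C(X,P)$. We construct homomorphisms of towers
$$J\xrightarrow{\ \theta\ }N(f)\xrightarrow{\ \phi\ }L$$
such that $\phi$ has finite kernels and $\phi\theta=d\cdot c$.

Let $[h]\in N_n(f)$. Lift $(x,t)\mapsto(f(x),h(x,t))$ to a homotopy $\hat h:K_n\times I\to D$ starting at $\Delta f$. The track of $x_0$ under $h$ is nullhomotopic, so $\hat h(x_0,1)=\Delta f(x_0)$. Since $K_n$ is connected, $\hat h$ ends at $\Delta f$.

The homomorphism $[h]\mapsto[\hat h]\in\pi_1(C(K_n,D),\Delta f)$ is injective, because $\epsilon'\hat h=h$. Also, $\epsilon\hat h$ is stationary. By Lemmas 4.1(c) and 4.2, the homomorphism $[h]\mapsto[\delta\hat h]\in J_n$ therefore has finite kernel. Put $\phi[h]=c[\delta\hat h]$. This also has finite kernel.

For $[a]\in J_n$, let $\theta[a]$ be the class of
$$h(x,t)=\epsilon'\mu(f(x),a(x,t)).$$
Its lift is $\hat h(x,t)=\mu(f(x),a(x,t))$, which ends at $\Delta f$. So $\theta[a]\in N_n(f)$. By Lemma 4.1(b), $\phi\theta=d\cdot c$. Both constructions commute with restriction.

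Now let $\alpha=|L|$. Using Lemma 2.1(c) for the first equality, we get
$$dL_n^\infty=\phi\theta(J_n^\infty)\subseteq\phi(N_n(f)^\infty)\subseteq\phi(N_n(f)^\alpha)\subseteq L_n^\alpha=L_n^\infty.$$
Both $L_n^\infty/dL_n^\infty$ and $\ker\phi$ are finite. Hence $N_n(f)^\infty$ has finite index in $N_n(f)^\alpha$.

By Lemma 2.1(b), $|N(f)|\le\alpha+\omega$ for every $f$. Proposition 2.3 shows that $E(X,P)$ is Borel. Manifolds have the homotopy type of polyhedra [Mi], so they are covered too.

Finally, let $P$ be any simply connected finite polyhedron. In case 1 of Theorem C, Lemma 4.1 shows that $P$ is rationally a product of odd spheres, hence a rational H-space. Conversely, Lang [La] proved that $\mathcal G_m(P)\otimes\mathbb Q=\mathcal G_m(P_{\mathbb Q})$ for such $P$. If $P_{\mathbb Q}$ is an H-space, this group is all of $\pi_m(P)\otimes\mathbb Q$, so case 1 holds. This completes the proof of Theorem C. ∎

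## 5. Proof of Theorem B(2)

Take $Y=P$ and $\beta=\mathrm{id}$ in §3.1. If $H\neq\Gamma$ for some finite polyhedron $K$, then Proposition 3.2 gives the required finite-dimensional domain. So suppose that $H=\Gamma$ for every $K$. We show that $P$ is a T-space.

We use the following theorem of McGibbon and Roitberg [MR].

> Let $B$ be a connected CW complex with finite skeleta. Suppose some map from $\Sigma B$ to a wedge of spheres is an isomorphism on rational homology. Let $F$ be a connected nilpotent space of CW type with finitely generated homotopy groups. Then every map $B\to F$ that is nullhomotopic on each skeleton is nullhomotopic.

By (1), $\mathcal G_m(P)=\pi_m(P)$ for all $m\ge1$. So $P$ is a simple finite complex, and its homotopy groups are finitely generated. Lemma 4.1 gives a rational equivalence $\tilde P\to Q$, and hence a rational homology equivalence $\Omega\tilde P\to\Omega Q$.

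The space $\Sigma\Omega Q$ is a wedge of spheres, possibly empty. This follows from the James splitting and the splitting of the suspension of a product.

Each component of $\Omega P$ is equivalent to $\Omega\tilde P$. This is a connected H-space with finitely generated homotopy groups, so it has a CW model with finite skeleta. Thus each component of $\Omega P$ can serve as $B$ in the quoted theorem.

Let $M=C(P,P)$ and let $F\subseteq M$ be the space of based maps, both with base point $\mathrm{id}$. The evaluation fibration $F\to M\to P$ gives a homotopy fibre sequence
$$\Omega M\to\Omega P\xrightarrow{\ \partial\ }F.$$
The assumption $H=\Gamma$ says that $[K,\Omega M]\to[K,\Omega P]$ is onto for every finite polyhedron $K$. So $\partial$ takes values in the identity component $F_0$, and its composite with any map from a finite complex is nullhomotopic.

The space $F_0$ is a connected H-space of CW type. Its homotopy groups are finitely generated, by induction over the cells of $P$. By the quoted theorem, $\partial$ is nullhomotopic on each component of $\Omega P$, and so is nullhomotopic. Therefore $\Omega M\to\Omega P$ has a homotopy section $\zeta$.

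Define
$$P\times\Omega P\to LP,\qquad(p,w)\mapsto\big(t\mapsto\zeta(w)(t)(p)\big).$$
This is a map of fibrations over $P$. On the fibre over $p_0$ it is homotopic to the identity. By Dold's theorem [Do, 6.3], a map of fibrations over a connected polyhedron that is a homotopy equivalence on one fibre is a fibre homotopy equivalence. So $P$ is a T-space.

The planar assertion was proved in §3.2. ∎

## 6. Spheres and sharpness

**Proof of Corollary D.**

(1) The spheres $S^1,S^3,S^7$ are H-spaces, so Theorem B(1) applies.

(2) Odd spheres are rational H-spaces, so Theorem C gives the first assertion. If $\iota_n\in\mathcal G_n(S^n)$, then $S^n$ is an H-space, which forces $n\in\{1,3,7\}$ by Adams's theorem [Ad]. For other $n$, equation (1) gives $H\neq\Gamma$ for $K=S^{n-1}$ and $Y=S^n$. Proposition 3.2 then applies to $X=S^{n-1}\times W_{S^n}$. This space has dimension $2n-1$, by the countable sum theorem.

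(3) We have $\mathcal G_n(S^n)=0$. Apply Proposition 3.4 to a $(2n-1)$-dimensional polyhedron equivalent to $Z_n(S^n)$, as in §3.5.

(4) By Freudenthal's theorem, $S^n\to\Omega S^{n+1}$ is $(2n-1)$-connected. So $[K,S^n]\to[K,\Omega S^{n+1}]$ is bijective for complexes $K$ of dimension at most $2n-2$.

For a target $Y$ of CW type, $[X,Y]$ is the colimit of the sets $[K,Y]$ over the nerves $K$ of locally finite open covers of $X$ [MS, Appendix 1]. Covers whose nerves have dimension at most $\dim X$ are cofinal. Hence $[X,S^n]\to[X,\Omega S^{n+1}]$ is bijective.

Thus $E(X,S^n)$ reduces continuously to $E(X,P)$ for a polyhedral H-group $P\simeq\Omega S^{n+1}$. The latter is Borel by [BLP, Theorem 7.13]. ∎

Every open subset of $\mathbb R^3$ is homotopy equivalent to a polyhedron of dimension at most $2$. By Corollary D(4), the space $\mathbb R^4$ in Theorem A cannot be replaced by $\mathbb R^3$.

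**Phantom order.** Caputi and Lupini bound the order of essential phantom maps $X\to P$ by a countable ordinal [CL, Corollary 5.6]. They do so by showing that the tower $G(f)$ of the constant map has countable length. Theorem A and Proposition 2.3 show that no such bound is uniform in $f$:
$$\sup_{f:V\to S^2}|G(f)|=\omega_1.$$

**A remaining case.** Theorem B covers all connected finite targets. For polyhedral domains, Theorem C does not classify the finite targets that have an infinitely generated higher homotopy group, although Proposition 3.4 does not need finite generation.
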